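# Optimal Quantum Measurement Encoding for Multiparameter Quantum Metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring the environment of a noisy sensor can recover precision that decoherence would destroy. A criterion is known for testing whether such a measurement encoding preserves the quantum Fisher information of one parameter. We determine how much can always be preserved when there are arbitrarily many. If the joint pure state of system and environment is entangled, however weakly, two parameters can be encoded without loss, and any number can be encoded with a loss of at most one third. Both numbers are optimal. A random measurement, chosen with no knowledge of the sensor, retains at least the fraction $1/(1+\lambda_1)$ of the Fisher information matrix, where $\lambda_1$ is the largest eigenvalue of the decohered state. A similar bound holds for mixed probes. Finally, one explicit measurement on finitely many copies of the environment transfers the information about all parameters to the system with exactly zero loss.

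---

Decoherence limits quantum-enhanced sensing because information about the signal leaks into the environment [1,2]. Some of it can be regained by measuring the environment and keeping the outcome together with the conditional state of the system. Yang called this protocol quantum measurement encoding and characterized the measurements that preserve the quantum Fisher information (QFI) [3]. His theorem tests a given measurement, for one parameter and a pure probe. It leaves open whether the test can be passed, and what is lost when one measurement must serve several parameters.

For one parameter, a lossless measurement exists by the work of Zhou, Zou and Jiang [4]. For several parameters, the known results concern mainly the case in which the entire state is measured. A geometric optimality criterion is given in Ref. [5]. A Haar-random basis extracts half of the QFI matrix of a pure state [6,7], and no larger fraction can be guaranteed [8]. Three-designs extract at least one quarter [9], and random Clifford bases one third [10]. Certification protocols have also been turned into few-qubit readouts [11]. In measurement encoding, however, the system remains quantum, and the ceiling of one half need not apply.

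In this work, we find the optimal worst-case loss of measurement encoding for every number of parameters, and show how the entanglement between system and environment controls it. We then show that a random measurement is nearly optimal, and that finitely many copies remove the loss altogether.

***Loss identity for many parameters.***— We use the setting of Ref. [3], in finite dimensions, with parameters $x=(x_1,\dots,x_m)$. The joint state of the system S and the environment E is $|\Psi_x\rangle=U_x^{\rm SE}|\psi_i\rangle|\phi_i^{\rm E}\rangle$, and its QFI matrix is $I^Q$. All quantities are evaluated at a known working point, where the state is $|\Psi\rangle$. The QFI is defined through the symmetric logarithmic derivative at that point.

The environment, of dimension $d$, is measured with a positive operator-valued measure (POVM) $\{|\pi_\omega\rangle\langle\pi_\omega|\}$. A randomly chosen basis is included, with the choice recorded in $\omega$. A POVM of higher rank is a coarse-graining of one of rank one, so it cannot do better. The encoded state is

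$$\sigma_x=\sum_\omega|\tilde\psi_{x|\omega}\rangle\langle\tilde\psi_{x|\omega}|\otimes|\omega\rangle\langle\omega|,\qquad|\tilde\psi_{x|\omega}\rangle\equiv\langle\pi_\omega|\Psi_x\rangle .$$

We write $p_\omega$ for the outcome probabilities and $\sigma_{x|\omega}$ for the normalized conditional states. The *loss* $\kappa$ is the smallest nonnegative number for which the matrix inequality

$$I(\sigma_x)\ \ge\ (1-\kappa)\,I^Q\tag{1}$$

holds. It therefore covers every combination of the parameters, even one selected after the environment has been read out.

Let $\tau\equiv{\rm Tr_S}|\Psi\rangle\langle\Psi|$, with nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_r$. These are also the nonzero eigenvalues of the decohered system state $\rho_x$. The state $|\Psi\rangle$ is entangled when $r\ge2$.

For $v\in\mathbb R^m$, let $|\Phi\rangle\equiv|\partial_v\Psi_x\rangle$ in the perpendicular gauge $\langle\Psi|\Phi\rangle=0$. Define the traceless operators

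$$B\equiv{\rm Tr_S}|\Phi\rangle\langle\Psi|,\qquad A\equiv(B-B^\dagger)/2{\rm i}$$

on E. Then $\langle\tilde\psi_{x|\omega}|\partial_v\tilde\psi_{x|\omega}\rangle=\langle\pi_\omega|B|\pi_\omega\rangle$, and

$$v^{\mathsf T}\big[I^Q-I(\sigma_x)\big]v=4\sum_{p_\omega>0}\frac{\langle\pi_\omega|A|\pi_\omega\rangle^2}{\langle\pi_\omega|\tau|\pi_\omega\rangle}+4\sum_{p_\omega=0}\|\partial_v\tilde\psi_{x|\omega}\|^2.\tag{2}$$

All proofs are in the Supplemental Material. The criterion of Ref. [3] is the condition for Eq. (2) to vanish when $m=1$. The first sum is a classical Fisher information for a conjugate parameter, a duality established for general channels by Faist *et al.* [12].

We call a measurement *precision-preserving* if $\kappa=0$. We call it *transducing* if $p_\omega>0$ and $\langle\pi_\omega|B|\pi_\omega\rangle=0$ for all $\omega$ and $v$. In the latter case the conditional states alone carry all the information: $\sum_\omega p_\omega I(\sigma_{x|\omega})=I^Q$.

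***Precision-preserving encoding measurements.***— We first ask when Eq. (2) can be made to vanish.

**Theorem 1.** Let $|\Psi\rangle$ be entangled. For $m\le2$, some orthonormal basis of E is precision-preserving. For $m=1$, some orthonormal basis is transducing.

Two traceless Hermitian matrices always have zero diagonal in a common basis [13]. Ref. [4] spends one of these two conditions on keeping the probabilities positive, and is left with one parameter. Theorem 1 shows that entanglement makes this expense unnecessary. For three or more parameters a loss can be unavoidable, and our main result quantifies it.

**Theorem 2.** Let $|\Psi\rangle$ be entangled.

(a) There is a measurement, depending only on $\tau$, such that every encoding through $|\Psi\rangle$, with any number of parameters, satisfies

$$I(\sigma_x)\ \ge\ \frac{2}{2+\lambda_1+\lambda_2}\,I^Q\ \ge\ \frac23\,I^Q.\tag{3}$$

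(b) There is an encoding of $2r-1$ parameters through $|\Psi\rangle$ for which every measurement has

$$\kappa\ \ge\ \frac{\lambda_1+\lambda_r}{2+\lambda_1+\lambda_r}.\tag{4}$$

Several comments follow. First, the two bounds coincide when $\lambda_2=\lambda_r$, which includes every decohered qubit sensor. In general the two losses differ by less than a factor of two.

Second, Theorems 1 and 2 fix the loss of the best measurement on the worst encoding:

| Joint state | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|
| Product | $0$ | $1/2$ | $1/2$ |
| Entangled | $0$ | $0$ | $1/3$ |

The first row agrees with the known values for complete measurements [4,6,8]. The second holds for arbitrarily weak entanglement. The jump between the rows is a feature of local estimation: as $\lambda_2\to0$, the measurement relies on increasingly rare outcomes.

Third, the measurement in (a) mixes Fourier bases having random phases with a modified Schmidt basis. This design is adapted from the verification of bipartite states [14,15]. When all $p_\omega>0$, the one-way verification operator $\Omega=\sum_\omega\sigma_{x|\omega}\otimes|\pi_\omega\rangle\langle\pi_\omega|$ obeys

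$$\sum_\omega p_\omega\,v^{\mathsf T}I(\sigma_{x|\omega})\,v=4\langle\Phi|(\mathbb I-\Omega)|\Phi\rangle .$$

The optimal one-way spectral gap found in those works thus translates into the fraction $1/(1+\lambda_1)$, whose worst case is $1/2$. Equation (3) is strictly better whenever $\lambda_2<\lambda_1$, because the outcome statistics also carry information. The constant in Eq. (3) does occur in Refs. [14,15], but for two-way protocols that sometimes measure S first, which is not allowed here.

***Encoding measurements without prior knowledge.***— The measurements above require the Schmidt basis of the environment, which may be unknown. A random basis does almost as well.

**Theorem 3.** (a) If E is measured in a Haar-random basis, every pure-state encoding, with any number of parameters, satisfies

$$I(\sigma_x)\ \ge\ \frac{I^Q}{1+\lambda_1}.\tag{5}$$

(b) Let the probe $\varrho_i$ be mixed, with smallest nonzero eigenvalue $\mu$. Let $I^Q$ be the QFI matrix of the joint state and $\lambda_1$ the largest eigenvalue of $\rho_x$. If the vectors of the random basis form a projective 3-design, then

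$$I(\sigma_x)\ \ge\ \frac{I^Q}{1+4\lambda_1/\mu}.\tag{6}$$

For $\lambda_1=1$, Eq. (5) gives the factor $1/2$ of Refs. [6,7]. For a flat spectrum it gives $r/(r+1)$, and Eq. (4) shows that no tailored measurement can guarantee more. For every spectrum, the loss is within a factor of two of the optimal worst-case loss.

The loss in Eq. (5) is exponentially small in the min-entropy $-\log_2\lambda_1$ of $\rho_x$, so stronger decoherence improves the guarantee. The mechanism resembles state merging by random measurements [16] and the protection of the QFI by scrambling [17]. Here, however, the bound holds for one copy of each state and has no additive error. The proof of Eq. (6) extends the classical-shadow method of Refs. [9,18] to a system that remains unmeasured. We do not claim that its constant 4 is optimal.

***Lossless transduction of many parameters.***— Now suppose that the sensor is run $n$ times and the $n$ environments are measured jointly. Equation (5) bounds the loss by $\lambda_1^n$. A structured measurement makes it exactly zero.

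**Theorem 4.** Let $|\Psi\rangle$ be entangled.

(a) Suppose that

$$n\ \ge\ 3\,\big\lceil\log_2(r+1)\big\rceil\left\lceil\frac1{\log_2(1/\lambda_1)}\right\rceil.\tag{7}$$

Then there is an orthonormal basis of ${\rm E}^{\otimes n}$, depending only on $\tau$, that is transducing for every encoding through $|\Psi\rangle$. In particular, $\sum_\omega p_\omega I(\sigma_{x|\omega})=nI^Q$ for any number of parameters.

(b) There is an encoding of $r^2-1$ parameters through $|\Psi\rangle$ for which a precision-preserving measurement on $n$ copies requires

$$n\ \ge\ \lambda_1^{\,n-1}\max\Big\{r,\ \frac1{1-\lambda_1}\Big\}.\tag{8}$$

The bound (7) depends neither on $m$ nor on $d$. By Eq. (8), it has the optimal order in two limits: $1/(1-\lambda_1)$ as $\lambda_1\to1$ at fixed $r$, and $\log r$ as $r\to\infty$ at fixed $\lambda_1$. For a product state with $d\ge2$, the worst-case loss stays at $1/2$ for all $n$. Entanglement is therefore necessary and sufficient for exact transduction of arbitrary parameters from finitely many copies.

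Postselection can be added at no cost. After a transducing measurement, apply to the system the filter $\mathbb I-(1-t)\sigma_{x|\omega}$ of Ref. [19], fixed at the working point, with $0<t\le1$. It multiplies $|\tilde\psi_{x|\omega}\rangle$ by $t$ and leaves its derivatives unchanged. The postselection conditions of Ref. [3] then hold for all parameters at once, with retention probability $t^2$.

As an example, let E be a qubit that is entangled with S and then senses a weak vector field through $\exp(-{\rm i}T\,x\cdot\vec\sigma)$. At $x=0$ this is the encoding of Theorem 2(b), up to a phase and a linear change of parameters. Any two field components survive a suitable measurement of E without loss. For all three, the optimal loss is exactly $1/3$. With the number of copies in Eq. (7), all three are transferred completely to the system.

***Conclusion.***— For an entangled pure joint state, the optimal worst-case loss of measurement encoding is zero for two parameters and one third for any larger number. A random measurement is nearly optimal, and finitely many copies suffice for exact transduction. These statements concern the QFI matrix, so the usual incompatibility of the final measurements on the system may remain. Open problems include the exact optimum when $\lambda_2\ne\lambda_r$, sharp constants for mixed probes, and environments that must be measured one collision at a time.

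---

# Supplemental Material

Below we derive the loss identity and prove Theorems 1–4. We use the Schmidt decomposition $|\Psi\rangle=\sum_{a\le r}\sqrt{\lambda_a}\,|a\rangle_{\rm S}|a\rangle_{\rm E}$. We complete $\{|a\rangle_{\rm E}\}$ to a basis and set $\lambda_a=0$ for $r<a\le d$.

## I. The loss identity

Fix $v$, and write $|\psi_\omega\rangle=\langle\pi_\omega|\Psi\rangle$ and $|\varphi_\omega\rangle=\langle\pi_\omega|\Phi\rangle$. The QFI of the block-diagonal state $\sigma_x$ is a sum over blocks. A block with $p_\omega=0$ vanishes together with its first derivative, so it contributes nothing. A block with $p_\omega>0$ contributes

$$\frac{(\partial_vp_\omega)^2}{p_\omega}+p_\omega v^{\mathsf T}I(\sigma_{x|\omega})v=\frac{4({\rm Re}\langle\psi_\omega|\varphi_\omega\rangle)^2}{p_\omega}+4\|\varphi_\omega\|^2-\frac{4|\langle\psi_\omega|\varphi_\omega\rangle|^2}{p_\omega}.$$

Since $v^{\mathsf T}I^Qv=4\|\Phi\|^2=4\sum_\omega\|\varphi_\omega\|^2$ and ${\rm Im}\langle\psi_\omega|\varphi_\omega\rangle=\langle\pi_\omega|A|\pi_\omega\rangle$, Eq. (2) follows.

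The operator $B$ annihilates $\ker\tau$. Hence

$${\rm Tr}A={\rm Tr}B=0,\qquad A_{ab}=B_{ab}=0\quad\text{if }a,b>r.\tag{S1}$$

Define

$$D(A)\equiv\sum_{p_\omega>0}\frac{\langle\pi_\omega|A|\pi_\omega\rangle^2}{p_\omega},\qquad Q(A)\equiv\sum_{\lambda_a+\lambda_b>0}\frac{2|A_{ab}|^2}{\lambda_a+\lambda_b}.\tag{S2}$$

**Proposition 1.** We have $Q(A)\le\|\Phi\|^2$. Conversely, any traceless Hermitian operators $A_1,\dots,A_m$ on the support of $\tau$ arise from an $m$-parameter encoding through $|\Psi\rangle$ for which equality holds in every direction.

*Proof.* Let $\Phi_{ab}=(\langle a|_{\rm S}\langle b|_{\rm E})|\Phi\rangle$ for $a\le r$, and $\Phi_{ab}=0$ for $a>r$. Then $B_{ba}=\sqrt{\lambda_a}\Phi_{ab}$. By the Cauchy–Schwarz inequality,

$$4|A_{ba}|^2=\big|\sqrt{\lambda_a}\,\Phi_{ab}-\sqrt{\lambda_b}\,\Phi_{ba}^*\big|^2\le(\lambda_a+\lambda_b)\big(|\Phi_{ab}|^2+|\Phi_{ba}|^2\big).$$

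Summing over $a,b$ gives $Q(A)\le\|\Phi\|^2$.

For the converse, define $H_j$ on the support of $\tau$ by $(H_j)_{ab}=2(A_j)_{ab}/(\lambda_a+\lambda_b)$. Take

$$|\Psi_x\rangle=\Big(\mathbb I\otimes e^{{\rm i}\sum_jx_jH_j}\Big)|\Psi\rangle$$

at $x=0$. The gauge is perpendicular because ${\rm Tr}\,\tau H_j={\rm Tr}A_j=0$. With $H=\sum_jv_jH_j$, we find $B={\rm i}H\tau$ and $A=(H\tau+\tau H)/2=\sum_jv_jA_j$. Finally, $\|\Phi\|^2={\rm Tr}\,\tau H^2=Q(A)$. ∎

For a measurement with no outcomes of zero probability, Eq. (2) and Proposition 1 give the following implication:

$$D(A)\le\kappa_0\,Q(A)\ \text{ for all Hermitian }A\text{ obeying (S1)}\quad\Longrightarrow\quad\kappa\le\kappa_0.\tag{S3}$$

## II. Proof of Theorem 1

We use the fact that every traceless complex matrix has zero diagonal in some orthonormal basis [13] (see also Lemma 1 of Ref. [4]). We need a version in which the basis avoids $\ker\tau$.

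**Proposition 2.** Let $\tau\ge0$ have rank $r\ge2$. Let $C$ be a traceless matrix whose compression to $\ker\tau$ vanishes. Then there is an orthonormal basis with $\langle\pi_\omega|C|\pi_\omega\rangle=0$ and $\langle\pi_\omega|\tau|\pi_\omega\rangle>0$ for all $\omega$.

*Proof.* We use induction on $\dim\ker\tau$. If the kernel is trivial, the quoted fact suffices.

Otherwise, fix a unit vector $e\in\ker\tau$. For $w$ in the support of $\tau$, set

$$f(w)\equiv\langle e+w|C|e+w\rangle=f_1(w)+\langle w|C|w\rangle,\qquad f_1(w)\equiv\langle e|C|w\rangle+\langle w|C|e\rangle .$$

This is a smooth map $\mathbb R^{2r}\to\mathbb R^2$ with $f(0)=0$ and derivative $f_1$ at the origin. We claim that it has a zero $w\ne0$.

If $f_1$ has real rank two, the implicit function theorem shows that the zeros near the origin form a manifold of dimension $2r-2>0$. The claim follows in this case.

If $f_1$ has real rank at most one, note that the compression of $C$ to the support is traceless. So the support contains a unit vector $u$ with $\langle u|C|u\rangle=0$. The real plane $\mathbb Cu$ contains some $w\ne0$ with $f_1(w)=0$, and then $f(w)=0$.

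Take $\pi\propto e+w$ as the first basis vector. It satisfies both requirements. Let $\tau'$ and $C'$ be the compressions to $\pi^\perp$. Because $\langle\pi|e\rangle\ne0$, the space $\ker\tau'=\ker\tau\cap\pi^\perp$ has dimension one less than $\ker\tau$. Hence $\tau'$ still has rank $r$. Also, $C'$ is traceless and its compression to $\ker\tau'$ vanishes. The induction hypothesis completes the basis. ∎

For $m=2$, apply Proposition 2 to $C=A_1+{\rm i}A_2$, where $A_j$ belongs to the parameter $x_j$. Its hypotheses hold by Eq. (S1). Both sums in Eq. (2) then vanish for every $v$. For $m=1$, the choice $C=B$ gives a transducing basis. ∎

## III. Proof of Theorem 2

**Achievability.** For an index set $\mathcal K=\{a_1,\dots,a_s\}$, define its random Fourier basis by

$$|\pi_\omega\rangle=\frac1{\sqrt s}\sum_{j=1}^sz_{a_j}e^{2\pi{\rm i}j\omega/s}|a_j\rangle,\qquad\omega=1,\dots,s,$$

where the $z_a$ are independent, uniformly random cube roots of unity. Given the $z_a$, each outcome has probability $s^{-1}\sum_{a\in\mathcal K}\lambda_a$. The variables $z_a^*z_b$ with $a\ne b$ are orthonormal and have mean zero. These $s$ vectors therefore contribute to $D(A)$ the average amount

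$$\frac{\big(\sum_{a\in\mathcal K}A_{aa}\big)^2+\sum_{a\ne b\in\mathcal K}|A_{ab}|^2}{\sum_{a\in\mathcal K}\lambda_a}.\tag{S4}$$

We combine two measurements. The first is the random Fourier basis of $\{1,\dots,d\}$. The second consists of the vectors $|a\rangle$ with $a\le r$ and $a\ne2$, together with the random Fourier basis of $\{2,r+1,\dots,d\}$. Attaching the kernel to $|2\rangle$ ensures that no outcome has zero probability. By Eqs. (S1) and (S4),

$$D_1(A)=2\sum_{a<b}|A_{ab}|^2,\qquad D_2(A)=\sum_{a\le r}\frac{A_{aa}^2}{\lambda_a}+\frac2{\lambda_2}\sum_{b>r}|A_{2b}|^2.$$

Let $q=\lambda_1+\lambda_2$ and $\kappa_0=q/(2+q)$. Perform the second measurement with probability $\kappa_0$, and the first with probability $1-\kappa_0=2\kappa_0/q$. Then $D/\kappa_0=(2/q)D_1+D_2$. We compare this term by term with

$$Q(A)=\sum_{a\le r}\frac{A_{aa}^2}{\lambda_a}+\sum_{a<b,\ a\le r}\frac{4|A_{ab}|^2}{\lambda_a+\lambda_b}.$$

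- The diagonal terms agree.
- A pair $(2,b)$ with $b>r$ has coefficient $4/q+2/\lambda_2\le4/\lambda_2$, since $q\ge2\lambda_2$.
- Every other pair has coefficient $4/q\le4/(\lambda_a+\lambda_b)$.

Thus $D\le\kappa_0Q$. Equation (S3) and $q\le1$ give Eq. (3).

**Converse.** Use Proposition 1 to realize the $2r-1$ operators

$$A_0=|1\rangle\langle1|-\tau,\qquad A_b^+=|1\rangle\langle b|+|b\rangle\langle1|,\qquad A_b^-={\rm i}|1\rangle\langle b|-{\rm i}|b\rangle\langle1|,$$

with $2\le b\le r$. By Eq. (2), a measurement with loss $\kappa$ satisfies $D\le\kappa Q$ on each of them. For $b\le r$, set

$$c_b\equiv\sum_{p_\omega>0}\frac{|\langle1|\pi_\omega\rangle|^2\,|\langle b|\pi_\omega\rangle|^2}{p_\omega}.$$

We have $p_\omega=\sum_b\lambda_b|\langle b|\pi_\omega\rangle|^2$, so $\langle1|\pi_\omega\rangle=0$ whenever $p_\omega=0$. Completeness of the POVM then gives

$$\sum_{b\le r}\lambda_bc_b=1.\tag{S5}$$

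Direct evaluation gives $D(A_0)=c_1-1$ and $Q(A_0)=(1-\lambda_1)/\lambda_1$. Likewise, $D(A_b^+)+D(A_b^-)=4c_b$ and $Q(A_b^\pm)=4/(\lambda_1+\lambda_b)$. Therefore

$$\lambda_1c_1\le\lambda_1+\kappa(1-\lambda_1),\qquad c_b\le\frac{2\kappa}{\lambda_1+\lambda_r}\quad(b\ge2).$$

Inserting these in Eq. (S5) yields

$$1-\lambda_1\le\kappa\,(1-\lambda_1)\Big(1+\frac2{\lambda_1+\lambda_r}\Big).$$

Since $\lambda_1<1$, this is Eq. (4). ∎

**The table.** For $r=2$, the converse gives $\kappa\ge1/3$ with three parameters, and adding parameters cannot decrease $\kappa$. With Theorems 1 and 2(a), this proves the entangled row.

For a product state and $m=1$, follow Ref. [4] and choose a basis in which $A+{\rm i}(\tau-\mathbb I/d)$ has zero diagonal. Then $p_\omega=1/d$ and Eq. (2) vanishes. For any $m$, Theorem 3(a) gives $\kappa\le1/2$.

For the matching lower bound, take $|\Psi\rangle=|1\rangle|1\rangle$ with the two derivatives $|\Phi\rangle=|1\rangle|2\rangle$ and ${\rm i}|\Phi\rangle$. The vectors $\psi_\omega$ and $\varphi_\omega$ are parallel. Adding Eq. (2) for the two directions therefore gives at least $4\sum_\omega\|\varphi_\omega\|^2=4\|\Phi\|^2$, out of a total QFI of $8\|\Phi\|^2$. Hence $\kappa\ge1/2$. The same argument applies to $n$ copies, since the two derivatives still differ by a factor ${\rm i}$ and the system stays in $|1\rangle^{\otimes n}$.

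## IV. Proof of Theorem 3

**Pure probes.** Let $g\in\mathbb C^d$ be a standard complex Gaussian vector. Its direction is Haar distributed and independent of its norm, and $\mathbb E\|g\|^2=d$. For a Haar-random basis, vectors in $\ker\tau$ have measure zero, and

$$D(A)=\mathbb E\,\frac{\langle g|A|g\rangle^2}{\langle g|\tau|g\rangle}.$$

The variables $X_a=|g_a|^2$ are independent exponentials of mean one. Let $W=\sum_a\lambda_aX_a$. Averaging over the phases of the $g_a$ gives

$$D(A)=\mathbb E\,\frac{\big(\sum_{a\le r}A_{aa}X_a\big)^2}{W}+\sum_{a\ne b}|A_{ab}|^2\;\mathbb E\,\frac{X_aX_b}{W}.\tag{S6}$$

Write $\lambda=\lambda_1$ and $\kappa_0=\lambda/(1+\lambda)$. We bound both terms by comparison with gamma variables of a common scale.

For $a\le r$, let $\alpha_a=\lambda_a/\lambda\in(0,1]$. Take $\beta_a\sim{\rm Beta}(\alpha_a,1-\alpha_a)$, independent of each other and of $X$, with $\beta_a=1$ if $\alpha_a=1$. Set $Z_a=\lambda\beta_aX_a$ and $Z=\sum_aZ_a$, so that

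$$\mathbb E[Z_a\,|\,X]=\lambda_aX_a.\tag{S7}$$

By the standard beta–gamma relations, the $Z_a$ are independent gamma variables with shapes $\alpha_a$ and scale $\lambda$. Their sum $Z$ has shape $1/\lambda$ and mean one. It is independent of the Dirichlet vector $(Z_a/Z)_a$, which has means $\lambda_a$ and covariances $\kappa_0(\lambda_a\delta_{ab}-\lambda_a\lambda_b)$.

*Diagonal term.* Put $f_a=A_{aa}/\lambda_a$, so that $\sum_a\lambda_af_a=0$. The function $(u,w)\mapsto u^2/w$ is jointly convex for $w>0$. Equation (S7) and Jensen's inequality give

$$\mathbb E\,\frac{\big(\sum_af_a\lambda_aX_a\big)^2}{W}\le\mathbb E\,\frac{\big(\sum_af_aZ_a\big)^2}{Z}=\mathbb E[Z]\;\mathbb E\Big(\sum_af_a\frac{Z_a}Z\Big)^2=\kappa_0\sum_{a\le r}\frac{A_{aa}^2}{\lambda_a}.\tag{S8}$$

*Off-diagonal terms.* Let $Y,Y'$ be two further independent exponentials of mean one. The sum of two such variables has density $xe^{-x}$. Hence, for $a\ne b$,

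$$\mathbb E\,\frac{X_aX_b}W=\mathbb E\,\frac1{W+\lambda_aY+\lambda_bY'}\le\mathbb E\,\frac1{Z+\lambda_aY+\lambda_bY'},\tag{S9}$$

where the last step is again Jensen's inequality. The function

$$h(s,t)\equiv\mathbb E\,\frac{(s+t)^2}{Z+sY+tY'}-2\kappa_0(s+t)$$

is convex on $[0,\lambda]^2$, so it is bounded above by its values at the corners. A gamma variable of shape $\alpha>1$ and scale $\lambda$ has mean reciprocal $1/[\lambda(\alpha-1)]$. Thus

$$h(0,0)=0,\qquad h(\lambda,0)=h(0,\lambda)=\lambda^2-\frac{2\lambda^2}{1+\lambda}\le0,\qquad h(\lambda,\lambda)=\frac{4\lambda^2}{1+\lambda}-4\kappa_0\lambda=0.$$

So $h\le0$ on the square. Equation (S9) then gives $\mathbb E[X_aX_b/W]\le2\kappa_0/(\lambda_a+\lambda_b)$ whenever $\lambda_a+\lambda_b>0$. The remaining pairs have $A_{ab}=0$ by Eq. (S1).

Together with Eqs. (S6) and (S8), this shows $D\le\kappa_0Q$. Equation (5) follows from Eq. (S3). ∎

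**Mixed probes.** Let $R$ be the joint density operator, whose nonzero eigenvalues are those of $\varrho_i$. Let $L$ be its symmetric logarithmic derivative along $v$, chosen with zero compression to $\ker R$. Set $J={\rm Tr}RL^2=v^{\mathsf T}I^Qv$, which we may assume positive. In an eigenbasis of $R$ with eigenvalues $\mu_i$,

$$J=\tfrac12\sum_{i,j}(\mu_i+\mu_j)|L_{ij}|^2\ \ge\ \tfrac12\,\mu\,{\rm Tr}L^2.\tag{S10}$$

For a joint operator $O$ and a unit vector $u$ of E, write $O_u=\langle u|O|u\rangle$ and $O_{\rm S}={\rm Tr_E}\,O$. Let $\mathcal X$ be the block-diagonal observable that acts on the system as $(d+1)L_u-L_{\rm S}$ when the outcome is $u$. The Cauchy–Schwarz inequality gives

$$v^{\mathsf T}I(\sigma_x)v\ \ge\ \frac{({\rm Tr}\,\mathcal X\,\partial_v\sigma_x)^2}{{\rm Tr}\,\sigma_x\mathcal X^2}.\tag{S11}$$

Sums over outcomes equal $d\,\mathbb E_u$. For $j\le3$, the design moment $\mathbb E(|u\rangle\langle u|)^{\otimes j}$ is the sum of all permutation operators divided by $d(d+1)\cdots(d+j-1)$. In particular,

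$$d\,\mathbb E\,O_u=O_{\rm S},\qquad d(d+1)\,\mathbb E\,{\rm Tr}\,O_uO'_u={\rm Tr}\,O_{\rm S}O'_{\rm S}+{\rm Tr}\,OO'.$$

These identities give ${\rm Tr}\,\mathcal X\,\partial_v\sigma_x={\rm Tr}\,L\,\partial_vR=J$, and

$${\rm Tr}\,\sigma_x\mathcal X^2=\frac{d+1}{d+2}\,G-{\rm Tr}R_{\rm S}L_{\rm S}^2-{\rm Tr}R\{L,L_{\rm S}\otimes\mathbb I\},$$

where $G\equiv d(d+1)(d+2)\,\mathbb E\,{\rm Tr}R_uL_u^2\ge0$. Let $\Gamma$ denote partial transposition on E. The six permutations in the third moment give

$$G={\rm Tr}R_{\rm S}L_{\rm S}^2+{\rm Tr}R\{L,L_{\rm S}\otimes\mathbb I\}+{\rm Tr}(R_{\rm S}\otimes\mathbb I)L^2+J+{\rm Tr}R^\Gamma(L^\Gamma)^2.$$

With $T_{ab}=\mathbb I\otimes(|a\rangle\langle b|-|b\rangle\langle a|)$, we have

$$R_{\rm S}\otimes\mathbb I-R^\Gamma=\sum_{a<b}T_{ab}RT_{ab}^\dagger\ge0.$$

Hence $R^\Gamma\le R_{\rm S}\otimes\mathbb I\le\lambda_1\mathbb I$. We now bound $(d+1)/(d+2)$ by one, and use ${\rm Tr}(L^\Gamma)^2={\rm Tr}L^2$ and Eq. (S10). This yields

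$${\rm Tr}\,\sigma_x\mathcal X^2\le J+2\lambda_1{\rm Tr}L^2\le J\,(1+4\lambda_1/\mu).$$

Equation (S11) then gives Eq. (6). ∎

## V. Proof of Theorem 4

For $n$ copies, $\tau$ is replaced by $\tau^{\otimes n}$. The operator $B$ is replaced by

$$B^{(n)}=\sum_{j=1}^nB_{[j]}\otimes\tau^{\otimes(n-1)},$$

where $[j]$ marks the copy acted on, and likewise for $A$.

**Construction.** Our basis consists of equal-modulus phase states, a class studied in Ref. [20]. We choose the phases to match the weights $\lambda_a$. Let

$$\ell=\lceil\log_2(r+1)\rceil,\qquad k=\lceil1/\log_2(1/\lambda_1)\rceil.$$

Here $\mathbb E$ denotes the average over strings whose letters are drawn independently with probabilities $\lambda_a$.

Every string of length $k$ has probability at most $\lambda_1^k\le1/2$. List these strings in any order, and locate the first one at which the cumulative probability exceeds $1/2$. This string, its predecessors and its successors form three classes, each of probability at most $1/2$. The three probabilities are therefore the sides of a possibly degenerate triangle. Assigning to each class the direction of its side defines a function $\chi$ with

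$$|\chi|=1,\qquad\mathbb E\chi=0.$$

Give the letters $1,\dots,r$ distinct labels $s(a)\in\{0,1\}^\ell$, and give all letters $a>r$ one further common label. For a string $y$ of length at least $\ell k$, let $y^{(1)},\dots,y^{(\ell)}$ be its first $\ell$ consecutive segments of length $k$. Set $\chi_a(y)=\prod_{t=1}^\ell\chi(y^{(t)})^{s_t(a)}$. The segments are independent, so

$$\mathbb E\,\chi_a^*\chi_b=0\quad\text{if }s(a)\ne s(b).\tag{S12}$$

By Eq. (7), we can divide the copies into three blocks, each with at least $\ell k$ members. Order the blocks cyclically. For $y\in\{1,\dots,d\}^n$, let $y_{\to j}$ be the substring on the block following the one that contains $j$. Define

$$\Theta(y)=\prod_{j=1}^n\chi_{y_j}(y_{\to j}),\qquad|\pi_\omega\rangle=d^{-n/2}\sum_y\Theta(y)\,e^{2\pi{\rm i}\,\omega\cdot y/d}\,|y\rangle,\quad\omega\in\mathbb Z_d^n.$$

This is a diagonal unitary applied to the Fourier basis. It is therefore orthonormal, and $p_\omega=d^{-n}>0$.

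Fix $j$, and write $(a,y')$ for the string with letter $a$ at position $j$ and letters $y'$ elsewhere. Then

$$\langle\pi_\omega|B_{[j]}\otimes\tau^{\otimes(n-1)}|\pi_\omega\rangle=d^{-n}\sum_{a,b}B_{ab}\,e^{2\pi{\rm i}\omega_j(b-a)/d}\;\mathbb E_{y'}\big[\Theta(a,y')^*\,\Theta(b,y')\big].\tag{S13}$$

By cyclic symmetry, suppose that $j$ lies in the first block. In $\Theta(a,y')^*\Theta(b,y')$, the factors belonging to the other sites of the first block cancel. So do those belonging to the second block. The factors belonging to the third block depend only on letters of the first and third blocks.

The only remaining dependence on the second block is the factor $\chi_a^*(y_{\to j})\chi_b(y_{\to j})$. By Eq. (S12), its average vanishes unless $s(a)=s(b)$. If $s(a)=s(b)$ and $a\ne b$, then $a,b>r$ and $B_{ab}=0$. Only the terms with $a=b$ survive in Eq. (S13), and they sum to $d^{-n}{\rm Tr}B=0$.

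Hence $\langle\pi_\omega|B^{(n)}|\pi_\omega\rangle=0$ for every outcome, direction and encoding. This proves (a).

**Necessary number of copies.** Use Proposition 1 to realize a basis of the $r^2-1$ traceless Hermitian operators on the support of $\tau$. These operators have the form $A=\sqrt\tau K\sqrt\tau$, with $K$ Hermitian and ${\rm Tr}\,\tau K=0$.

Given a precision-preserving measurement, put $|\xi_\omega\rangle=(\sqrt\tau)^{\otimes n}|\pi_\omega\rangle$ and omit the zero vectors. Then $\sum_\omega|\xi_\omega\rangle\langle\xi_\omega|=\tau^{\otimes n}$. Equation (2) forces $\langle\xi_\omega|\sum_jK_{[j]}|\xi_\omega\rangle=0$ for every such $K$. By linearity, every complex matrix $K$ on the support satisfies

$$\langle\xi_\omega|\sum_jK_{[j]}|\xi_\omega\rangle=n\,{\rm Tr}(\tau K)\,\|\xi_\omega\|^2.\tag{S14}$$

For the first bound, let $\epsilon=1-\lambda_1$ and $|\mathbf 1\rangle=|1\rangle^{\otimes n}$. Note that $\mathbb I-|\mathbf 1\rangle\langle\mathbf 1|\le\sum_j(\mathbb I-|1\rangle\langle1|)_{[j]}$. Equation (S14) therefore gives

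$$|\langle\mathbf 1|\xi_\omega\rangle|^2\ge(1-n\epsilon)\|\xi_\omega\|^2.$$

For $N=\sum_j(|1\rangle\langle2|)_{[j]}$, Eq. (S14) shows that $N\xi_\omega$ is orthogonal to $\xi_\omega$. Bessel's inequality for $|\mathbf 1\rangle$ and these two vectors yields

$$|\langle\mathbf 1|N|\xi_\omega\rangle|^2\le n\epsilon\,\|N\xi_\omega\|^2.$$

Summing over $\omega$ gives $n\lambda_1^{n-1}\lambda_2\le n\epsilon\cdot n\lambda_2$. Thus $n\ge\lambda_1^{n-1}/(1-\lambda_1)$.

For the second bound, let $|w_\omega\rangle=(\mathbb I\otimes\langle1|^{\otimes(n-1)})|\xi_\omega\rangle$, so that $\sum_\omega|w_\omega\rangle\langle w_\omega|=\lambda_1^{n-1}\tau$. For any $z$ in the support of $\tau$, Eq. (S14) with $K=|z\rangle\langle z|$ gives

$$|\langle z|w_\omega\rangle|^2\le\langle\xi_\omega|K_{[1]}|\xi_\omega\rangle\le n\,\langle z|\tau|z\rangle\,\|\xi_\omega\|^2.$$

Choose $z=\tau^{-1}w_\omega$, with the inverse taken on the support. This gives $\langle w_\omega|\tau^{-1}|w_\omega\rangle\le n\|\xi_\omega\|^2$. Summing over $\omega$ gives $r\lambda_1^{n-1}\le n$, which completes the proof of Eq. (8). ∎
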